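\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Continuous Skolem Problem for Almost All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reachability Problem for continuous linear dynamical systems asks, given a matrix $M$, a point $x_0$ and a semialgebraic set $Y$, whether the solution of
\[
\dot x(t)=Mx(t),\qquad x(0)=x_0
\]
ever visits $Y$. It contains the Continuous Skolem Problem and the question whether a given trajectory stays in a given polytope. Its decidability is open. We solve it for almost all values of the frequencies of $M$, in every dimension and for every Jordan structure, with all other data held fixed. We show that visits to $Y$ recur either for almost all frequency vectors or for almost none, and that it is decidable which. In the second case one can compute a time after which visits are as unlikely as desired. These results are unconditional. Under Schanuel's Conjecture, which is needed only on bounded time intervals and whose proof has recently been announced, it follows that for almost every frequency vector one algorithm, with access to that vector, decides all instances. The same holds for a dense set of computable frequency vectors. The main tool is a theorem of Khintchine type for linear flows on tori with moving, curved targets.
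\end{abstract}

\section{Introduction}

A \emph{continuous linear dynamical system} is given by a differential equation $\dot x=Mx$ in $\R^d$. Its trajectories are built from polynomials, real exponentials and sinusoids. Safety and liveness questions for such systems ask whether trajectories enter or leave a given region.

Ouaknine, Sousa-Pinto and Worrell \cite{OSW} proved that it is decidable whether \emph{some} trajectory stays forever in a given convex polytope. They observed that the non-real eigenvalues can be ignored for that question, and they closed by pointing out that the same question for a \emph{given} trajectory is open. That question is a case of the \emph{Reachability Problem}: does the trajectory from $x_0$ visit the semialgebraic set $Y$? When $Y$ is a hyperplane this is the \emph{Continuous Skolem Problem} \cite{BDJB}. The \emph{Recurrent Reachability Problem} asks for visits at arbitrarily large times.

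The difficulty of these problems depends on the number $s$ of rationally independent frequencies of $M$. Chonev, Ouaknine and Worrell \cite{COW1} decided the time-bounded Skolem Problem under Schanuel's Conjecture. They reduced the unbounded problem to the bounded one when $s\le1$, and when $s=2$ and the characteristic roots are simple. They also showed that an algorithm for $s=2$ with repeated roots would compute the approximation types of all real algebraic numbers. For recurrent visits to a hyperplane they obtained decidability in low dimension, and a similar hardness result \cite{COW2}.

In this paper we determine the answer for almost all frequencies, with no restriction on $d$, on $s$ or on the Jordan structure. We write
\begin{equation}\label{eq:family}
M_\theta=A+2\pi(\theta_1J_1+\dots+\theta_sJ_s),
\end{equation}
where $A$ carries the real parts of the eigenvalues and the Jordan blocks, and the $J_j$ generate rotations. Every real algebraic matrix has this form. We let the frequency vector $\theta\in\R^s$ vary and keep $A$, the $J_j$, $x_0$ and $Y$ fixed. Our results are as follows.
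\begin{itemize}
\item Recurrent reachability holds for almost all $\theta$ or for almost none, and an algorithm decides which. In the second case one can compute a time horizon that is valid for all $\theta$ in a given box, apart from a set of any prescribed measure (Theorem~\ref{thm:main}).
\item Under Schanuel's Conjecture, the probability of reaching $Y$ is computable. For almost every $\theta$, and for a dense set of computable $\theta$, both problems are decidable for all instances with frequency vector $\theta$ (Theorem~\ref{thm:decide}).
\end{itemize}
To our knowledge, no rationally independent frequencies with $s\ge2$ were previously known for which the Continuous Skolem Problem is decidable in all dimensions, even under Schanuel's Conjecture. We do not settle the problem for rational matrices. Their frequencies form a null set, and some of them are exceptional, as we explain in the Conclusion.

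Varying the frequencies does not remove the hard instances. Consider
\begin{equation}\label{eq:example}
f(t)=t^k\,(2-\cos2\pi\theta_1t-\cos2\pi\theta_2t)-c,\qquad c>0.
\end{equation}
For every $\theta$ the bracket has infimum zero as $t\to\infty$, so the sign of $f$ depends on rational approximations to $\theta_2/\theta_1$. Our criterion says that, for almost all $\theta$, the function $f$ is negative at arbitrarily large times exactly when $k\le2$. The borderline case $k=2$ is of the kind that underlies the hardness results of \cite{COW1,COW2}, and most of our effort goes into such cases. Work on robust versions of the discrete problems \cite{ABGV,Neumann} instead perturbs the coefficients or initial values, which typically moves an instance such as \eqref{eq:example} off the boundary. The discrete Skolem Problem has itself recently been shown to be decidable \cite{Baccetti,JianHe}, but by height arguments that do not apply to a real time variable.

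The closest results in Diophantine approximation are the theorem of Khintchine \cite{Khintchine} and its inhomogeneous forms due to Sz\"usz \cite{Szusz} and Schmidt \cite{Schmidt}. See \cite{Harman} for an account and \cite{MR} for moving targets. We take the second-moment method from this literature. Those theorems concern integer times, where correlations are controlled by greatest common divisors. Here the times at which the flow crosses the target are real and depend on $\theta$, and the target is an arbitrarily thin, curved and moving hypersurface. We handle this by counting crossings with signs, smoothing the count, and recovering the arithmetic structure on the Fourier side.

\section{Mathematical Background}

We write $\T=\R/\Z$ and $e(x)=\exp(2\pi ix)$. The symbol $|\cdot|$ denotes the maximum norm on $\R^s$, and the distance to $0$ on $\T^s$. We write $\vol$ for Lebesgue measure and $\HH^s$ for $s$-dimensional Hausdorff measure. A \emph{box} is a product of nondegenerate compact intervals with rational endpoints. Polynomials and semialgebraic sets in the input have real algebraic coefficients.

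\subsection{Closed Forms and Admissible Sets}\label{sec:closed}

An \emph{instance of rank $s$} is a tuple $(A,J_1,\dots,J_s,x_0,Y)$. Here $A,J_1,\dots,J_s$ are commuting real algebraic $d\times d$ matrices, $A$ has real spectrum, and each $J_j$ is diagonalisable over $\mathbb{C}$ with spectrum in $i\Z$. The point $x_0$ is real algebraic and $Y\subseteq\R^d$ is semialgebraic. For $\theta\in\R^s$ the \emph{trajectory} is $x_\theta(t)=\exp(M_\theta t)x_0$, $t\ge0$, with $M_\theta$ as in \eqref{eq:family}.

Every real algebraic matrix $M$ arises in this way. Choose $\theta$ so that each eigenvalue $\lambda$ has imaginary part $2\pi\sum_jk_j(\lambda)\theta_j$, with the $\theta_j$ rationally independent and $k_j(\lambda)\in\Z$. Let $J_j$ act as $ik_j(\lambda)$ on the generalised eigenspace of $\lambda$, and put $A=M-2\pi\sum_j\theta_jJ_j$.

Consider functions on $[0,\infty)\times\T^r$ of the form
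\begin{equation}\label{eq:exppoly}
f(t,z)=\sum_{l}c_l(z)\,t^{a_l}e^{\rho_lt},
\end{equation}
where the $c_l$ are real trigonometric polynomials with algebraic coefficients, the $a_l$ are natural numbers, the $\rho_l$ are real algebraic, and the pairs $(\rho_l,a_l)$ are distinct. A Boolean combination of sets $\{f>0\}$ will be called \emph{admissible}. Equivalently, an admissible set is the preimage of a semialgebraic set under a map
\[
(t,z)\mapsto\bigl(t,e^{\rho_1t},\dots,e^{\rho_qt},e(z_1),\dots,e(z_r)\bigr).
\]
Let $\pi_j$ be the projection that forgets $z_j$, and let $\pi_0$ be the one that forgets $t$. By quantifier elimination, $\pi_j$ maps admissible sets to admissible sets for $j\ge1$, effectively.

The \emph{target} of an instance is the set
\[
S=\Bigl\{(t,z)\in[0,\infty)\times\T^s:\ \exp(At)\exp\Bigl(2\pi\sum_jz_jJ_j\Bigr)x_0\in Y\Bigr\}.
\]
It is admissible, and $x_\theta(t)\in Y$ if and only if $(t,t\theta)\in S$.

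Suppose that $f$ in \eqref{eq:exppoly} is nonzero. Let $(\rho,a)$ be the lexicographically largest pair that has a nonzero coefficient, and call that coefficient $c_f$. Then there is a computable $C$ with
\begin{equation}\label{eq:leading}
\bigl|t^{-a}e^{-\rho t}f(t,z)-c_f(z)\bigr|\le C/t\qquad(t\ge1).
\end{equation}
Moreover, on any line parallel to a coordinate axis, $f$ either vanishes identically or has at most a computable number of zeros. For the $z_j$-axes, where zeros are counted on $\T$, this follows from the degrees of the $c_l$. For the $t$-axis it is the classical bound for real exponential polynomials \cite[Part V]{PS}.

\subsection{O-minimal Sets}

\emph{Definable} will mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. If we identify $\T^s$ with $[0,1)^s$, then admissible sets are definable. We use the following standard facts \cite{Dries,YC}.
\begin{enumerate}
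\item[(O1)] Definable choice and $C^1$ cell decomposition hold. The frontier $\overline E\setminus E$ of a nonempty definable set has smaller dimension than $E$. The members of a definable family have a bounded number of connected components.
\item[(O2)] Let $E$ range over a definable family of subsets of unit cubes in $\R^k$, and let $0<r\le1$. If $\dim E\le l$, then $E$ meets $O(r^{-l})$ cubes of the grid of side $r$. In general $E$ meets $O(r^{-k}\vol E+r^{-(k-1)})$ such cubes.
\end{enumerate}
The second statement in (O2) follows by applying the first to the boundary of $E$.

\subsection{Lines and Thin Sets}

Let $E\subseteq[1,\infty)\times\R^s$. We say that the \emph{line of $\theta$ passes within $r$ of $E$} if $|t\theta-z-m|\le r$ for some $(t,z)\in E$ and $m\in\Z^s$. If this holds with $r=0$, the line \emph{meets} $E$.

\begin{lemma}\label{lem:lines}
Let $\Theta$ be a box and $0<r\le1$. If $E$ is covered by $k$ cubes of side $r$, then the $\theta\in\Theta$ whose line passes within $r$ of $E$ form a set of measure $O(kr^s)$. The $\theta\in\Theta$ whose line meets $E$ form a set of measure $O(\HH^s(E))$. The constants are computable from $\Theta$.
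\end{lemma}

\begin{proof}
Suppose that $E$ lies in one cube, and fix $(t_0,z_0)\in E$. If the line passes within $r$ of $E$, then $|t_0\theta-z_0-m|\le(2+|\theta|)r$ for some $m$. There are $O(t_0^s)$ possible $m$, and each confines $\theta$ to a set of measure $O((r/t_0)^s)$. Both claims follow by summing over a cover.
\end{proof}

\subsection{Two Kernels}\label{sec:kernels}

For each positive integer $K$ there is an even nonnegative trigonometric polynomial $\chi$ on $\T^s$, with frequencies in $[-K,K]^s$, such that
\[
\int\chi=1,\qquad \int|\varphi|\,\chi(\varphi)\,d\varphi=O(1/K).
\]
A product of Jackson kernels has these properties \cite[Chapter III]{Zygmund}.

For each box $\Theta$ there is a Schwartz function $B\ge0$ on $\R^s$ such that $B\ge1$ on $\Theta$ and $\widehat B$ is supported in $[-R,R]^s$ for some $R\ge1$. One can take a multiple of $|\widehat g|^2$, where $g$ is a smooth bump function of small support. Multiplying $B$ by a polynomial does not enlarge the support of its Fourier transform.

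\section{First-Order Theories of the Reals}

We first use quantifier elimination to find the rate at which the slices of an admissible set shrink. Volume is not a first-order notion, so we replace it by one that is, at the cost of a logarithmic factor.

\begin{lemma}\label{lem:volume}
Let $D\subseteq[0,\infty)\times\T^r$ be admissible, and let $v(t)$ be the volume of its slice at time $t$. One of the following holds, and it is decidable which.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $v(t)\ge c/t$ for all large $t$.
\item[(b)] There are $\delta>0$ and $t_0$ such that $v(t)\le t^{-1-\delta}$ for $t\ge t_0$.
\end{enumerate}
In case (b), $\delta$ and $t_0$ can be computed.
\end{lemma}

\begin{proof}
Cover the unit circle by the four arcs $u\mapsto i^k(1+iu)/(1-iu)$, $u\in[0,1]$. These parametrisations change lengths by explicit bounded factors. We may therefore assume that the slice is a subset of $[0,1]^r$, defined semialgebraically from the parameters $\xi=(t,e^{\rho_1t},\dots,e^{\rho_qt})$.

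Let $w_r(\xi,u_1,\dots,u_r)$ be the indicator function of the slice. For $k=r,\dots,1$ put
\[
w_{k-1}(\xi,u_1,\dots,u_{k-1})=\sup_I\ \Bigl(|I|\cdot\inf_{u\in I}w_k(\xi,u_1,\dots,u_{k-1},u)\Bigr),
\]
where $I$ ranges over the subintervals of $[0,1]$. These functions are semialgebraic, take values in $[0,1]$, and can be computed. We can also compute a bound $b\ge1$ on the number of components of the sets $\{u:w_k>\lambda\}$. Each component has length at most $w_{k-1}/\lambda$. Integrating over $\lambda\in(\eta,1)$ gives
\[
w_{k-1}\le\int_0^1w_k\,du\le\eta+b\log(1/\eta)\,w_{k-1}\qquad(0<\eta<1).
\]
Take $\eta=t^{-3}$ and iterate. Writing $w(t)=w_0(\xi)$, we obtain, for $t\ge3$ and a computable $C$,
\begin{equation}\label{eq:sandwich}
w(t)\le v(t)\le C(\log t)^r\bigl(w(t)+t^{-3}\bigr).
\end{equation}

The graph of $w$ is defined by sign conditions on polynomials in a variable $\lambda$ whose coefficients are exponential polynomials in $t$. A graph has empty interior, so $w(t)$ is always a root of the product $\sum_ig_i(t)\lambda^i$ of the nonzero ones. If $t$ is large and $w(t)>0$, the two largest terms of this sum are comparable. By \eqref{eq:leading}, $w(t)$ is then within a constant factor of one of finitely many functions $t^\kappa e^{\rho t}$. Hence there are rationals $c,\delta>0$ such that every large $t$ satisfies
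\[
w(t)\ge c/t\qquad\text{or}\qquad w(t)\le t^{-1-\delta}.
\]
For given $c$ and $\delta$, each of these conditions is a Boolean combination of sign conditions on exponential polynomials in $t$. By \eqref{eq:leading} it is eventually constant, and its final truth value and a threshold can be computed. We can therefore search for $c$ or $\delta$ such that one condition holds for all large $t$. The lemma follows from \eqref{eq:sandwich}, after decreasing $\delta$.
\end{proof}

Bounded time intervals require a stronger theory. Schanuel's Conjecture states that if $z_1,\dots,z_n\in\mathbb{C}$ are linearly independent over $\Q$, then $\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at least $n$. Macintyre and Wilkie showed that it implies decidability of the first-order theory of $(\R,+,\cdot,<,\exp,\sin|_{[0,2\pi]})$; see \cite{MW} and the survey \cite{KNOVW}. A formally verified proof of the conjecture was announced by OpenAI on 12 December 2026 (see \cite[Remark 1]{Lawton}). As that proof has not yet been refereed, we keep the conjecture as a hypothesis. It enters only through the next lemma.

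\begin{lemma}\label{lem:bounded}
Assume Schanuel's Conjecture. Given an instance, a box $\Theta$ and integers $0\le N_1\le N_2$, let $V$ be the set of $\theta\in\Theta$ whose trajectory visits $Y$ during $[N_1,N_2]$. One can enumerate the boxes contained in $V$ and the boxes contained in $\Theta\setminus V$. Together these cover almost all of $\Theta$. In particular, $\vol V$ is computable.
\end{lemma}

\begin{proof}
The arguments $t\theta_j$ are bounded, so $V$ is defined by a formula of the above structure, and both inclusions are decidable. The boundary of $V$ is null by (O1).
\end{proof}

\section{The Reachability Problem}

Call an instance \emph{large} if its target $S$ satisfies $\vol\pi_j(S)=\infty$ for some $j\in\{1,\dots,s\}$, and \emph{small} otherwise. In \eqref{eq:example} the set where $f<0$ has slices of diameter about $t^{-k/2}$, so that instance is large exactly when $k\le2$. This section proves the following two theorems.

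\begin{theorem}\label{thm:main}
It is decidable whether an instance is large or small. Moreover:
\begin{enumerate}
\item[(i)] If the instance is large, then for almost every $\theta\in\R^s$ the trajectory $x_\theta$ visits $Y$ at arbitrarily large times.
\item[(ii)] If the instance is small, then for almost every $\theta$ the times of the visits are bounded. Given a box $\Theta$ and a rational $\varepsilon>0$, one can compute $N$ such that
\[
\vol\{\theta\in\Theta:\ x_\theta(t)\in Y\text{ for some }t\ge N\}<\varepsilon.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:decide}
Assume Schanuel's Conjecture, and fix $s\ge1$.
\begin{enumerate}
\item[(i)] Given an instance and a box $\Theta$, the measure of the set of $\theta\in\Theta$ whose trajectory visits $Y$ can be computed to any precision.
\item[(ii)] For almost every $\theta\in\R^s$ there is an algorithm that, with an oracle for rational approximations to $\theta$, decides Reachability and Recurrent Reachability at $\theta$ for all instances of rank $s$.
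\item[(iii)] Every box contains a computable $\theta$, with rationally independent coordinates, at which both problems are decidable for all instances of rank $s$.
\end{enumerate}
\end{theorem}

Taking $Y$ to be a hyperplane gives the Continuous Skolem Problem. Taking $Y$ to be the complement of a polytope gives the question left open in \cite{OSW}. For example, Theorem~\ref{thm:main} says that the probability that a given trajectory is eventually trapped in a given polytope is $0$ or $1$, and that we can decide which.

Largeness is decidable by Lemma~\ref{lem:volume} applied to the sets $\pi_j(S)$. In the rest of the proof of Theorem~\ref{thm:main} we assume $s\ge2$. This loses nothing: appending $J_{s+1}=0$ replaces $S$ by $S\times\T$, which does not affect largeness because $\vol S\le\vol\pi_1(S)$. We identify $\T^s$ with $[0,1)^s$.

\subsection{Small Instances}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
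It suffices to prove the second assertion. For $N\ge1$ let $S^N$ be the part of $S$ with $t\ge N$, viewed as a subset of $\R^{s+1}$. A line that meets $S^N$ also meets its topological boundary $\partial S^N$. By Lemma~\ref{lem:lines} we need only find $N$ for which $\HH^s(\partial S^N)$ is small.

The boundary lies in the hyperplanes $t=N$, $z_j=0$, $z_j=1$ and the zero sets of the nonzero functions $f$ that define $S$. By Section~\ref{sec:closed}, almost every line parallel to a coordinate axis meets $\partial S^N$ in at most $b$ points, where $b$ is computable and independent of $N$. Also, $\pi_j(\partial S^N)$ lies in the closure of $\pi_j(S^N)$, which has the same volume as $\pi_j(S^N)$ by (O1). The absolute values of the coordinates of a unit normal sum to at least $1$, so the area formula gives
\[
\HH^s(\partial S^N)\le b\sum_{j=0}^s\vol\pi_j(S^N).
\]
For $j\ge1$, Lemma~\ref{lem:volume} bounds the $j$th term by $N^{-\delta}/\delta$ once $N\ge t_0$.

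For $j=0$, let $S_\infty\subseteq\T^s$ be obtained by replacing each $f$ by $c_f$ in the definition of $S$, and let
\[
E_N=\{z:\ |c_f(z)|\le C/N\text{ for some }f\},
\]
with $C$ as in \eqref{eq:leading}. If $z\notin E_N$ and $t\ge N$, then $(t,z)\in S$ if and only if $z\in S_\infty$. The $c_f$ are nonzero, so $\vol E_N\to0$. It follows that $S_\infty$ is null: otherwise the slices of $S$, and hence those of $\pi_1(S)$, would have volume bounded below. Thus $\vol\pi_0(S^N)\le\vol E_N$. Evaluating the $c_f$ on finer and finer grids gives upper bounds that converge to $\vol E_N$. A search therefore finds a suitable $N$.
\end{proof}

\subsection{Large Instances}

We start by finding a well-behaved hypersurface inside the target. Write $z=(z_1,y)$ with $y=(y_2,\dots,y_s)$.

\begin{lemma}\label{lem:graph}
Suppose that the instance is large. After a permutation of the coordinates of $\T^s$, there exist:
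\begin{itemize}
\item a definable $C^1$ function $h(t,y)$ on an open set $D\subseteq\R\times(0,1)^{s-1}$, with all partial derivatives in $[-1,1]$, whose graph $z_1=h(t,y)$ lies in $S$;
\item a constant $c>0$ and a set $\NN$ of integers $n\ge3$ with $\sum_{n\in\NN}1/(n\log n)=\infty$;
\item open sets $D_n$, $n\in\NN$, drawn from one definable family, with $(n,n+1)\times D_n\subseteq D$ and $\vol D_n=c/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $j$ with $\vol\pi_j(S)=\infty$. By definable choice, $S$ contains a definable graph $\Gamma$ over $\pi_j(S)$. By Lemma~\ref{lem:volume} there is $c_1>0$ such that, for all large $n$, the part of $\Gamma$ in the slab $n<t<n+1$ has area at least $c_1/n$.

Split the smooth part of $\Gamma$ according to which coordinate of the normal is largest in absolute value. Apply cell decomposition to each piece, with that coordinate last. Up to a set of dimension less than $s$, this writes $\Gamma$ as a finite union of $C^1$ graphs over open sets. Each expresses one of the $s+1$ coordinates in terms of the others, with partial derivatives in $[-1,1]$. The area of such a graph is at most $\sqrt{s+1}$ times the volume of its domain. The graphs that express $t$ have bounded domains, and hence finite area.

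Let $D$ be the domain of one of the other graphs, and let $D_n^*$ be the interior of $\{y:(n,n+1)\times\{y\}\subseteq D\}$. For each $y$ the set $\{t:(t,y)\in D\}$ has boundedly many components. It therefore meets only boundedly many intervals $(n,n+1)$ without containing them. Integrating over $y$, we find that $D\setminus\bigcup_n(n,n+1)\times D_n^*$ has finite volume.

Consequently there are $c_2>0$ and a summable sequence $\varepsilon_n\ge0$ such that the sum of $\vol D_n^*$ over these graphs is at least $c_2/n-\varepsilon_n$. The $n$ with $\varepsilon_n>c_2/(2n)$ have a finite sum of reciprocals. Since $\sum1/(n\log n)$ diverges, the pigeonhole principle gives one graph, a constant $c>0$ and a set $\NN$ as required, with $\vol D_n^*\ge c/n$ for $n\in\NN$. Finally, take $D_n=D_n^*\cap\{y_2<u_n\}$ for a suitable $u_n$.
\end{proof}

Fix these data and a box $\Theta$. Take $B$ and $R$ as in Section~\ref{sec:kernels}, and fix an integer $n_0>R$. Let $Z$ be the set of $\theta\in\Theta$ whose trajectory does not visit $Y$ at any time $t\ge n_0$. We must show that $Z$ is null. Delete from $\NN$ its elements below $n_0$.

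Put $\Omega_n=(n,n+1)\times D_n$, and let $\Gamma_n$ be the graph of $h$ over $\Omega_n$. For $P=(t,y)\in\Omega_n$ define
\[
\gamma(P)=(h(t,y),y),\qquad F_\theta(P)=t\theta-\gamma(P)\in\R^s.
\]
If $F_\theta(P)\in\Z^s$, then the trajectory visits $Y$ at time $t$. The Jacobian determinant of $F_\theta$ is $(-1)^{s-1}\Delta_\theta$, where
\[
\Delta_\theta=\theta_1-\frac{\partial h}{\partial t}-\sum_{j=2}^s\theta_j\frac{\partial h}{\partial y_j}.
\]
The preimage in $\Omega_n$ of a regular value of $F_\theta$ is discrete and definable. By (O1) its size is bounded independently of $n$ and $\theta$.

Let $\Lambda$ be a positive integer parameter, and let $\chi_n$ be the kernel of Section~\ref{sec:kernels} with $K=\Lambda n$. Define
\[
X_n(\theta)=\int_{\Omega_n}\chi_n(F_\theta)\,\Delta_\theta,\qquad
\mu_n(\theta)=\int_{\Omega_n}\Delta_\theta .
\]
Thus $X_n$ is a smoothed and signed count of the crossings of $\Gamma_n$, and $\mu_n$ is its expected value. We weight these by $p_n=1/\log n$. For $N\ge n_0$ put
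\[
X=\sum p_nX_n,\qquad \mu=\sum p_n\mu_n,\qquad L=\sum\frac{p_n}{n},
\]
where the sums are over $n\in\NN$ with $n\le N$. Then $L\to\infty$ as $N\to\infty$. Below, the constants implied by $\ll$ may depend on the data fixed so far. They do not depend on $N$, and they depend on $\Lambda$ only where indicated.

\begin{lemma}\label{lem:nohit}
$\displaystyle\int_Z|X|\,d\theta\ll L/\Lambda$.
\end{lemma}

\begin{proof}
By change of variables, $X_n(\theta)=\pm\int_{\R^s}\chi_n(w)\deg(w)\,dw$, where $\deg(w)$ is the signed number of preimages in $\Omega_n$ of a regular value $w$. This number is bounded. It vanishes outside $F_\theta(\Omega_n)$, a set whose diameter is bounded for $\theta\in\Theta$.

Put $E_\theta=\{t\theta-z:(t,z)\in\overline{\Gamma_n}\setminus\Gamma_n\}$. The map $F_\theta$ is proper over the complement of $E_\theta$, so its degree is constant on each component of that complement. Let $\theta\in Z$ and suppose that $\dist(E_\theta,\Z^s)>r$. Then no integer point lies in $F_\theta(\Omega_n)$ or in $E_\theta$, so the degree is zero at every integer point. It is therefore zero at every point within distance $r$ of $\Z^s$. Hence, for $\theta\in Z$,
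\[
|X_n(\theta)|\ll\int_{\T^s}\chi_n(\varphi)\,\mathbf{1}\bigl[\dist(E_\theta,\Z^s)\le|\varphi|\bigr]\,d\varphi .
\]
The frontier of $\Gamma_n$ has dimension at most $s-1$, so by (O2) it is covered by $O(r^{-(s-1)})$ cubes of side $r$. By Lemma~\ref{lem:lines}, the $\theta\in\Theta$ with $\dist(E_\theta,\Z^s)\le r$ have measure $O(r)$. Therefore
\[
\int_Z|X_n|\,d\theta\ll\int|\varphi|\,\chi_n(\varphi)\,d\varphi\ll\frac1{\Lambda n}.
\]
Summing with the weights $p_n$ proves the lemma.
\end{proof}

The next estimate controls resonances between two times whose ratio is close to a rational number.

\begin{lemma}\label{lem:grid}
Let $n\in\NN$, and let $a$ be an integer with $1\le a\le\Lambda n$. Let $I$ be an interval of length $2R/a$, and put $U=\Omega_n\cap(I\times\R^{s-1})$. For every probability density $\Psi$ on $\T^s$ and every $\theta\in\R^s$,
\[
\int_U\Psi(aF_\theta)\,|\Delta_\theta|\ll_\Lambda\frac{(1+|\theta|)^s}{a^2}.
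\]
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the number of preimages of $x$ in $U$. By change of variables the integral equals
\[
\int_{[0,1/a)^s}\Psi(ax)\sum_{g\in a^{-1}\Z^s}\nu(x+g)\,dx .
\]
The function $\Psi(ax)$ has integral $a^{-s}$ over this cube, and $\nu$ is bounded almost everywhere. It is thus enough to show that each grid $x+a^{-1}\Z^s$ has $O_\Lambda((1+|\theta|)^sa^{s-2})$ points in $F_\theta(U)$.

Write such a point as $(w_1,w')$, and write $\theta=(\theta_1,\theta')$. A preimage $(t,y)$ satisfies $y=t\theta'-w'$. Fix $t_0\in I$. Then $t_0\theta'-w'$ lies within $2R|\theta|/a$ of $D_n$. By (O2), the number of cubes of side $1/a$ that meet $D_n$ is
\[
\ll a^{s-1}c/n+a^{s-2}\ll_\Lambda a^{s-2}.
\]
So there are $O_\Lambda((1+|\theta|)^{s-1}a^{s-2})$ possibilities for $w'$.

Now fix $w'$. The $t\in I$ with $(t,t\theta'-w')\in U$ form a bounded number of intervals. On each of them the function $t\mapsto t\theta_1-h(t,t\theta'-w')$ has derivative $\Delta_\theta\ll1+|\theta|$. Its range on each interval thus has length $O((1+|\theta|)/a)$. This leaves $O(1+|\theta|)$ possibilities for $w_1$.
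\end{proof}

\begin{lemma}\label{lem:variance}
$\displaystyle\int_\Theta|X-\mu|^2\,d\theta\ll_\Lambda L$.
\end{lemma}

\begin{proof}
It suffices to bound $\int_{\R^s}B\,|X-\mu|^2$. Expanding the square, this is at most
\begin{equation}\label{eq:expand}
2\sum_{n\le n'}p_np_{n'}\int_{\Omega_n}\int_{\Omega_{n'}}|Q(P,P')|\,dP'\,dP,
\end{equation}
where
\begin{align*}
Q(P,P')&=\int_{\R^s}W(\theta)\bigl(\chi_n(F_\theta(P))-1\bigr)\bigl(\chi_{n'}(F_\theta(P'))-1\bigr)\,d\theta,\\
W(\theta)&=B(\theta)\,\Delta_\theta(P)\,\Delta_\theta(P').
\end{align*}
Let $t$ and $t'$ be the times of $P$ and $P'$. Expanding the two kernels in Fourier series gives
\begin{equation}\label{eq:fourier}
Q=\sum_{k,l\in\Z^s\setminus\{0\}}\widehat\chi_n(k)\,\widehat\chi_{n'}(l)\int W(\theta)\,e\bigl(k\cdot F_\theta(P)-l\cdot F_\theta(P')\bigr)\,d\theta .
\end{equation}
The function $W$ is $B$ times a quadratic polynomial in $\theta$ with bounded coefficients. So each term of \eqref{eq:fourier} is $O(1)$, and $\widehat W$ is supported in $[-R,R]^s$. The coefficient of $\theta$ in the exponent is $tk-t'l$. Hence a term vanishes unless every pair $(k_i,l_i)$ belongs to
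\[
\mathcal E=\{(u,v)\in\Z^2:\ |u|\le\Lambda n,\ |tu-t'v|\le R\}.
\]
This is the set of integer points in a parallelogram that is symmetric about the origin and has area at most $4\Lambda Rn/n'$. If $\mathcal E=\{0\}$ then $Q=0$. Two cases remain.

\medskip\noindent\emph{Case 1: $\mathcal E$ contains two linearly independent vectors.}
The parallelogram then has area at least $2$, so $n'\le2\Lambda Rn$. By Pick's formula for the convex hull of $\mathcal E$, we have $|\mathcal E|\ll_\Lambda1$, and so $|Q|\ll_\Lambda1$. These pairs $(P,P')$ contribute to \eqref{eq:expand} at most a constant, depending on $\Lambda$, times
\[
\sum_n\frac{p_n}{n}\sum_{n\le n'\le2\Lambda Rn}\frac1{n'}\ll_\Lambda L .
\]

\medskip\noindent\emph{Case 2: $\mathcal E$ spans a line.}
Then $\mathcal E\subseteq\Z\,(a,q)$ for a primitive vector $(a,q)\in\mathcal E$. Since $t,t'>R$, we may take $a$ and $q$ to be positive. From $a\le\Lambda n$, $|ta-t'q|\le R$ and $n\le n'$ we obtain
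\begin{equation}\label{eq:ranges}
a\le\Lambda n',\qquad q\le3a,\qquad n'\le t'q\le(n+1)\Lambda n+R.
\end{equation}
The last bound gives $p_n\ll_\Lambda p_{n'}$.

Only the terms with $(k,l)=(au,qu)$, $u\in\Z^s\setminus\{0\}$, survive in \eqref{eq:fourier}. Therefore
\[
Q=\int W(\theta)\Bigl(\Psi\bigl(aF_\theta(P)-qF_\theta(P')\bigr)-1\Bigr)d\theta,
\qquad
\Psi(x)=\sum_{u\in\Z^s}\widehat\chi_n(au)\,\widehat\chi_{n'}(qu)\,e(u\cdot x).
\]
The function $\Psi$ is the density of $a\zeta-q\zeta'$, where $\zeta$ and $\zeta'$ are independent random points of $\T^s$ with densities $\chi_n$ and $\chi_{n'}$. In particular it is a probability density, and
\[
|Q|\ll\int B(\theta)(1+|\theta|)\,|\Delta_\theta(P)|\,\Bigl(\Psi\bigl(aF_\theta(P)-qF_\theta(P')\bigr)+1\Bigr)d\theta .
\]

Fix $n'$, $P'$, $a$ and $q$. The condition $|ta-t'q|\le R$ confines $t$ to an interval of length $2R/a$, which allows at most $2R+2$ values of $n$. For each such $n$ and each $\theta$, apply Lemma~\ref{lem:grid} to a translate of $\Psi$ and to the constant density $1$. Then integrate over $\theta$, using the rapid decay of $B$. We find that the integral of $|Q|$ over all $P$ that give rise to $(a,q)$ is $O_\Lambda(a^{-2})$. By \eqref{eq:ranges}, the contribution of this case to \eqref{eq:expand} is at most a constant, depending on $\Lambda$, times
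\[
\sum_{n'}p_{n'}^2\,\vol(\Omega_{n'})\sum_{a\le\Lambda n'}\ \sum_{q\le3a}\frac1{a^2}
\ll_\Lambda\sum_{n'}\frac{p_{n'}^2\log n'}{n'}=L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\vol\Omega_n=c/n$, we have
\[
\mu(\theta)=cL\Bigl(\theta_1-\beta_1-\sum_{j=2}^s\beta_j\theta_j\Bigr),
\]
where the $\beta_j\in[-1,1]$ are weighted averages of the partial derivatives of $h$. They depend on $N$ but not on $\Lambda$. Let $N\to\infty$ along a subsequence on which they converge. The bracket then converges uniformly on $\Theta$ to a nonconstant affine function $\ell$.

For $\eta>0$ let $Z_\eta=\{\theta\in Z:|\ell(\theta)|\ge\eta\}$. For large $N$ in the subsequence, $|\mu|\ge c\eta L/2$ on $Z_\eta$. Lemmas~\ref{lem:nohit} and~\ref{lem:variance} and the Cauchy--Schwarz inequality give
\[
\frac{c\eta L}{2}\,\vol Z_\eta\le\int_Z|X|+\int_\Theta|X-\mu|\le\frac{C_1L}{\Lambda}+C_2(\Lambda)\sqrt L ,
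\]
with $C_1$ independent of $\Lambda$. Divide by $L$, let $N\to\infty$, and then let $\Lambda\to\infty$. This shows that $Z_\eta$ is null for every $\eta>0$. The zero set of $\ell$ is null, so $Z$ is null. A countable union over $n_0$ and $\Theta$ completes the proof.
\end{proof}

\subsection{The Decision Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
(i) For a large instance the measure is $\vol\Theta$. For a small one, compute a horizon $N$ by Theorem~\ref{thm:main}(ii) and apply Lemma~\ref{lem:bounded} to $[0,N]$.

(ii) Fix a box $\Theta$ and a rational $\varepsilon$ with $0<\varepsilon<\vol\Theta$. Enumerate the instances of rank $s$ as $\mathcal I_1,\mathcal I_2,\dots$, and put $\varepsilon_{m,j}=2^{-m-j-1}\varepsilon$ for $m\ge1$ and $j\ge0$. We compute finite unions of boxes $G_{m,j}\subseteq\Theta$ with $\vol(\Theta\setminus G_{m,j})<\varepsilon_{m,j}$, as follows.

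Suppose that $\mathcal I_m$ is large. By Theorem~\ref{thm:main}(i), the set of $\theta\in\Theta$ with a visit during $[j,N]$ increases to a set of full measure as $N\to\infty$. Using Lemma~\ref{lem:bounded}, search for an $N$ and a union $G_{m,j}$ inside this set.

Suppose that $\mathcal I_m$ is small. Compute integers $N_1<N_2<\cdots$ such that $N_j$ is a horizon for the tolerance $\varepsilon_{m,j}/2$. For $j\ge1$, use Lemma~\ref{lem:bounded} to find $G_{m,j}$ on which there is no visit during $[N_j,N_{j+1}]$. Choose $G_{m,0}=G_m^+\cup G_m^-$, where there is a visit during $[0,N_1]$ for every $\theta\in G_m^+$ and for no $\theta\in G_m^-$.

The closed set $G=\bigcap_{m,j}G_{m,j}$ has measure at least $\vol\Theta-\varepsilon$. Let $\theta\in G$. If $\mathcal I_m$ is large, both problems have a positive answer at $\theta$. If $\mathcal I_m$ is small, there is no visit after time $N_1$, and there is a visit at all exactly when $\theta\in G_m^+$. The sets $G_m^+$ and $G_m^-$ are compact and disjoint, so a sufficiently good approximation to $\theta$ shows which one contains it. Thus one oracle algorithm, depending only on $\Theta$ and $\varepsilon$, is correct on all instances for every $\theta\in G$. Letting $\varepsilon\to0$ and letting $\Theta$ exhaust $\R^s$ proves (ii).

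(iii) We use a standard argument from algorithmic randomness \cite{Schnorr}. The tails of $\sum\varepsilon_{m,j}$ are explicit, so the measure of $G\cap\Theta'$ is computable uniformly in the box $\Theta'$. We can therefore compute a nested sequence of boxes, with diameters tending to zero, each of which meets $G$ in positive measure. Their common point $\theta$ is computable, and it lies in $G$ because $G$ is closed. So the algorithm of (ii) needs no oracle.

Finally, let $k\in\Z^s$ be nonzero. The set $\{(t,z):\cos(2\pi k\cdot z)=-1\}$ is the target of a large two-dimensional instance. It is therefore visited at $\theta$, and so $k\cdot\theta\ne0$.
\end{proof}

\section{Conclusion}

For almost all frequencies, the long-term behaviour of a single trajectory with respect to a semialgebraic set is governed by one decidable condition: whether a coordinate projection of the target has infinite volume. This holds in every dimension, with repeated eigenvalues, and in the borderline cases. Under Schanuel's Conjecture it gives a decision procedure, for almost all frequencies, for the Continuous Skolem Problem and for trapping a given trajectory in a polytope.

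The problem for rational matrices remains open, and our criterion is not always correct for them. Take $2\pi\theta=(1,\sqrt2)$ and $k=2$ in \eqref{eq:example}. The instance is large. Yet $\sqrt2$ is badly approximable, so $f$ is eventually positive when $c$ is small enough. For $2\pi\theta=(1,\sqrt[3]2)$, the criterion is correct on this family of instances exactly when $\sqrt[3]2$ has unbounded partial quotients, which is not known. What remains of the Continuous Skolem Problem is to understand when algebraic frequencies depart from the typical behaviour established here.

\end{document}
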